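\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Mb}{\overline{\mathbf{M}}}
\newcommand{\hp}{\hat{p}}
\newcommand{\Fa}{F^{\mathrm a}}
\newcommand{\Fc}{F^{\mathrm c}}
\newcommand{\Ua}{U^{\mathrm a}}
\newcommand{\Uc}{U^{\mathrm c}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\title[Hilbert expansion of the R-VMB system]{A short proof of the global Hilbert expansion for the relativistic Vlasov-Maxwell-Boltzmann system}
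\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass{76Y05; 35Q20}
\keywords{Hilbert expansion; Relativistic Vlasov-Maxwell-Boltzmann system; Lorentz invariance}

\begin{abstract}
Guo and Xiao showed that the Hilbert expansion of the relativistic Vlasov-Maxwell-Boltzmann system around a global Euler-Maxwell flow is valid on time intervals that grow to infinity as the Knudsen number vanishes. We give a short, self-contained proof. The remainder and its first derivatives are estimated together, by one energy argument, one Duhamel iteration and one integration by parts on the light cone. Lorentz invariance and convexity replace the explicit formulas for the collision kernel. Our estimate has one data term more than the original statement, the Lipschitz norm of the free electromagnetic wave, and we prove that the statement is false without it.
\end{abstract}

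\maketitle
\tableofcontents

\section{Introduction}

\subsection{Relativistic Vlasov-Maxwell-Boltzmann system}
At the kinetic level, a dilute gas of electrons in a uniform background of ions is governed by the relativistic Vlasov-Maxwell-Boltzmann system. When collisions are frequent, the gas should move as a fluid obeying the relativistic Euler-Maxwell system. Guo and Xiao \cite{GX} justified this limit globally in time by a Hilbert expansion. The aim of this paper is to reach their theorem by a much shorter argument.

As in \cite{GX}, all physical constants are set to one. For $p\in\R^3$ let $p^0=\sqrt{1+|p|^2}$ and $\hp=p/p^0$. For a field $U=[E,B]$ put
\[
\Phi_U=E+\hp\times B,\qquad D_U=\partial_t+\hp\cdot\nabla_x-\Phi_U\cdot\nabla_p .
\]
The density $F^\e(t,x,p)$ and the field $U^\e=[E^\e,B^\e]$, with $x\in\R^3$, solve
\begin{gather}
D_{U^\e}F^\e=\frac1\e Q(F^\e,F^\e),\label{vb}\\
\begin{aligned}
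&\partial_tE^\e-\nabla_x\times B^\e=\int\hp F^\e\,dp,&&\partial_tB^\e+\nabla_x\times E^\e=0,\\
&\nabla_x\cdot E^\e=\bar n-\int F^\e\,dp,&&\nabla_x\cdot B^\e=0.
\end{aligned}\label{max}
\end{gather}
Here $\e$ is the Knudsen number and $\bar n>0$ is the ion density. We say that $U$ is \emph{generated by} $G$ if $(G,U)$ satisfies \eqref{max} with $\bar n$ deleted.

The collisions are those of hard balls. With $\mathfrak s=2(p^0q^0-p\cdot q+1)$, set
\begin{gather*}
d\Omega_p=\mathfrak s\,\delta^{(4)}(p^\mu+q^\mu-p'^\mu-q'^\mu)\frac{dq\,dp'\,dq'}{p^0q^0p'^0q'^0},\\
Q^+(F,G)=\int F(p')G(q')\,d\Omega_p,\qquad \nu[G]=\int G(q)\,d\Omega_p,\\
Q(F,G)=Q^+(F,G)-\tfrac12\big(F\nu[G]+G\nu[F]\big).
\end{gather*}
We have symmetrized the loss term, which does not change $Q(F,F)$. The measure $dp\,d\Omega_p$ is invariant under $p\leftrightarrow q$, under $p'\leftrightarrow q'$ and under $(p,q)\leftrightarrow(p',q')$. Hence $Q$ is symmetric, and
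\begin{equation}\label{cons}
\int\psi\,Q(F,G)\,dp=0,\qquad \psi=(1,p,p^0).
\end{equation}

\subsection{Hilbert expansion}
We write Maxwellians as $M_\theta=e^{\theta\cdot\psi}$ with $\theta\in\R^5$. The leading term of the expansion is
\[
F_0=\M=M_{\theta(t,x)}=\frac{n_0}{4\pi T_0K_2(1/T_0)}\exp\Big\{\frac{u\cdot p-u^0p^0}{T_0}\Big\},
\]
where $u^0=\sqrt{1+|u|^2}$ and $K_2$ is the modified Bessel function. Let $\Mb=M_{\bar\theta}$ be the equilibrium with $(n_0,u,T_0)=(\bar n,0,\bar T)$. The relativistic Euler-Maxwell system is
\begin{equation}\label{em}
\int\psi\,D_{U_0}\M\,dp=0,\qquad (\M,U_0)\text{ satisfies }\eqref{max}.
\end{equation}
We fix a global solution such that, for all $t\ge0$,
\begin{equation}\label{decay}
\|(\theta-\bar\theta,U_0)(t)\|_{H^{N_0}}+(1+t)^{\beta_0}\|(\theta-\bar\theta,U_0)(t)\|_{W^{1,\infty}}\le\bar\e_0,
\end{equation}
with $\beta_0>1$, $N_0$ large and $\bar\e_0$ small. The flows considered in \cite{GX} are the small irrotational solutions of \cite[Theorem 2.2]{GIP}, with $T_0$ determined from $n_0$ by constant entropy. They satisfy \eqref{em} and \eqref{decay} with $\beta_0=101/100$, and we use nothing else about them. By \eqref{em}, $\|\partial_t\theta\|_\infty\lesssim(1+t)^{-\beta_0}$, and $\partial_t^j(\theta-\bar\theta,U_0)$ is bounded in $H^{N_0-j}$.

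Let $k\ge5$ and $N_0\ge4k+6$. The Hilbert expansion is
\begin{equation}\label{expan}
F^\e=\Fa+\e^kR,\quad U^\e=\Ua+\e^kU,\qquad (\Fa,\Ua)=\sum_{n=0}^{2k-1}\e^n(F_n,U_n).
\end{equation}
Thus $R$ and $U$ are the remainders $F^\e_R$ and $[E^\e_R,B^\e_R]$ of \cite{GX}. Put
\[
H_n=(\partial_t+\hp\cdot\nabla_x)F_n-\sum_{i+j=n}\Phi_{U_i}\cdot\nabla_pF_j .
\]
For $n\geq1$ the field $U_n$ is generated by $F_n$, and
\begin{equation}\label{hier}
\sum_{i+j=n+1}Q(F_i,F_j)=H_n\quad(0\le n\le2k-2),\qquad\int\psi H_{2k-1}\,dp=0 .
\end{equation}
These coefficients are constructed in Appendix 3. Define $A$ by
\[
\e^{2k-1}A=\e^{-1}Q(\Fa,\Fa)-D_{\Ua}\Fa .
\]
Then \eqref{vb}--\eqref{max} is equivalent to the requirement that $U$ is generated by $R$ and
\begin{equation}\label{remain}
D_{\Ua+\e^kU}R=\frac2\e Q(\Fa,R)+\Phi_U\cdot\nabla_p\Fa+\e^{k-1}\big(Q(R,R)+A\big).
\end{equation}

Next fix a global Maxwellian $J_M=\mathrm{const}\cdot e^{-p^0/T_M}$ with $T_M<\bar T<2T_M$, fix $\beta\ge0$, and set
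\[
w=(1+|p|)^{-\beta}\sqrt{J_M},\qquad f=R/\sqrt{\M},\qquad h=R/w .
\]
Choose $b$ with $1/(2T_M)<b<1/\bar T$. There are a closed ball $\Theta$ centered at $\bar\theta$ and a constant $c_0>0$ such that
\begin{equation}\label{weights}
M_\theta\lesssim e^{-(b+c_0)p^0},\qquad e^{-bp^0}\lesssim w\lesssim e^{-c_0p^0}\sqrt{M_\theta}\qquad(\theta\in\Theta).
\end{equation}
We take $\bar\e_0$ so small that $\theta(t,x)\in\Theta$. This is the role played in \cite{GX} by the condition $T_M<\sup T_0<2T_M$ together with the smallness of $\bar\e_0$.

\subsection{Notations}
The $L^2$ and $L^\infty$ norms, in $x$ or in $(x,p)$, are $\|\cdot\|$ and $\|\cdot\|_\infty$, and $\nabla=\nabla_{x,p}$. We write
\[
\langle F,G\rangle_{\M}=\iint\frac{FG}{\M}\,dx\,dp,\qquad\|G\|_{\M}=\|G/\sqrt\M\|,\qquad\|G\|_w=\|G/w\|_\infty,
\]
and define $\|G\|_{\Mb}$ in the same way. The scaled norms
\[
\tn G_2=\|G\|_\M+\e^{\frac12}\|\nabla G\|_\M,\qquad\tn G_\infty=\|G\|_w+\e^{\frac54}\|\nabla G\|_w
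\]
are also used for fields, without the weights. Let $\mathbf P$ be the orthogonal projection of $L^2(dp/\M)$ onto the span of the components of $\psi\M$, and let $G^\perp=G-\mathbf PG$. The positive constants $C$, $c$ and those implicit in $\lesssim$ and $\approx$ do not depend on $\e$, on time, or on the data of the remainder.

\subsection{Main results}
Define
\begin{align*}
\cN(t)={}&\e^{\frac74}\|h\|_\infty+\e^3\|h\|_{W^{1,\infty}}+\e^{\frac{11}4}\|U\|_\infty+\e^4\|U\|_{W^{1,\infty}}\\
&+\|f\|+\|U\|+\sqrt\e\big(\|f\|_{H^1}+\|U\|_{H^1}\big),\\
\cD={}&1+\e^{\frac32}\big(\|h(0)\|_{W^{1,\infty}}+\|U(0)\|_{W^{1,\infty}}\big)\\
&+\|f(0)\|+\|U(0)\|+\sqrt\e\big(\|f(0)\|_{H^1}+\|U(0)\|_{H^1}\big).
\end{align*}
These are the two sides of the estimate in \cite[Theorem 1.1]{GX}. We always assume that the data satisfy the two divergence constraints. Let $U^\circ$ be the free wave issued from $U(0)=[E(0),B(0)]$:
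\[
(\partial_t^2-\Delta_x)U^\circ=0,\quad U^\circ(0)=U(0),\quad\partial_tU^\circ(0)=[\nabla_x\times B(0),-\nabla_x\times E(0)].
\]
Kirchhoff's formula gives
\begin{equation}\label{kirch}
\|U^\circ(t)\|_{W^{j,\infty}}\lesssim(1+t)\|U(0)\|_{W^{j+1,\infty}},\qquad j=0,1.
\end{equation}

\begin{theorem}\label{result}
Let $k\ge5$ and $0<\delta\le\frac18$. There are $c_*,\e_0>0$ with the following property. Let $0<\e\le\e_0$ and $0<T\le c_*|\ln\e|$, put
\[
\cW=\e^{4-\delta}\sup_{0\le t\le T}\|\nabla_xU^\circ(t)\|_\infty,
\]
and assume $\cD+\cW\le\e^{-1/4}$. Then \eqref{vb}--\eqref{max} has a unique solution of the form \eqref{expan} on $[0,T]$ with the given data and with $\cN$ bounded. It satisfies
\begin{equation}\label{theo}
\sup_{0\le t\le T}\cN(t)\lesssim\cD+\cW,
\end{equation}
and $\|F^\e-\M\|_{H^1}+\|U^\e-U_0\|_{H^1}\lesssim\e^{1-\delta}$ on $[0,T]$.
\end{theorem}

\begin{remark}
For small $\e$ we may take $T=\frac12|\ln\e|^{1/3}$, which is the time in \cite{GX}. The size condition allows the bounded data needed for the continuity argument there. By \eqref{kirch}, $\cW\lesssim\cD$ whenever $\|\nabla_x^2U(0)\|_\infty\le\e^{-3}$, and then \eqref{theo} is exactly the estimate of \cite[Theorem 1.1]{GX}.
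\end{remark}

The term $\cW$ does not appear in \cite{GX}, where the data term of the Glassey-Strauss representation is bounded by $\|U(0)\|_{W^{1,\infty}}$. Waves in three dimensions can focus, and the next result shows that this correction is necessary.

\begin{proposition}\label{sharp}
For $\e$ and $T$ as above and data of any size, every solution with $\cN$ bounded satisfies
\begin{equation}\label{nec}
\e^4\sup_{0\le t\le T}\|\nabla_xU^\circ(t)\|_\infty\lesssim(1+T)^2\Big(1+\sup_{0\le t\le T}\cN(t)\Big)^2.
\end{equation}
There are data with $\cD\lesssim1$ for which no solution has $\cN$ bounded on $[0,2]$. There are also smooth remainder data with $\cD\lesssim1$ whose solutions satisfy $\sup_{t\le2}\cN(t)\to\infty$ as $\e\to0$.
\end{proposition}

So $\cW$ must be finite, and the exponent $4-\delta$ cannot be raised above $4$.

We keep the $L^2$-$L^\infty$ framework of \cite{Guo,GJJ,GJ,GX}. The proof becomes short for the following reasons.

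In Section \ref{l2} we differentiate $R$ itself rather than $R/\sqrt\M$. The singular commutators created by $\nabla_x$ are then collision terms, which \eqref{cons} makes microscopic. One energy inequality therefore covers $R$ and $\nabla_xR$. The derivative $\nabla_pR$ is simply damped, so the equation is never projected.

In Section \ref{cl} a single Duhamel iteration is applied to $|R|+\e^{5/4}|\nabla R|$. It needs only an upper bound for the collision kernel and a bi-Lipschitz property of the characteristics. No Jacobian is computed.

In Section \ref{w1eb} we use that the Maxwell system commutes with $\nabla_x$. The first Glassey-Strauss estimate then bounds $\nabla_xU$ as well. This removes the second representation, the singular integral in it, and the iterated collision operators that it produces in \cite{GX}. Section \ref{mr} concludes with a contraction argument.

The Appendix is independent of these sections. Momentum derivatives of $Q$ come from Lorentz invariance, in place of the two-frame splitting of \cite{GuoStrain}. The kernel bound comes from the convexity of $p^0$, in place of an explicit formula. In the variable $\theta$ the equations for the coefficients are visibly symmetric hyperbolic, so no moment of $\M$ has to be evaluated.

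We close with earlier work and the sources of these ideas. The Hilbert expansion with a remainder estimate goes back to Caflisch \cite{Caflisch}. It was justified for the Vlasov-Poisson-Boltzmann system in \cite{GJ} and for the relativistic Boltzmann equation in \cite{SS}. The iteration in Lemma \ref{duhamel} is that of Vidav \cite{Vidav} and Guo \cite{Guo}. Lemma \ref{cone} is the argument of Glassey and Strauss \cite{GS86}; see also \cite{BGP}. A chain rule for the relativistic collision operator was obtained by Cao and Li \cite{CL} from a Carleman representation, and \eqref{boost} below is a rule of that kind. Kernel bounds like \eqref{kappa} are classical for a global Maxwellian \cite{GS93}, and the symmetrization by $\theta$ is Godunov's \cite{Godunov}. After \cite{GX}, Wang, Xiong and Zhang \cite{WXZ} treated the joint hydrodynamic and Newtonian limit on fixed time intervals, assuming two bounded derivatives of the initial field. Energy methods for Landau and non-cutoff collisions are developed in \cite{OWX,LLXZ}.

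\section{$L^2$ estimates for the remainder}\label{l2}

In this section we set up a linear version of \eqref{remain} and bound its solution and first derivatives in $L^2$.

\subsection{The linear problem}
Write $\Fa=\M+\e\Fc$ and $\Ua=U_0+\e\Uc$. Throughout, $\e$ is small and $T\le c_*|\ln\e|$. The constant $c_*\le1$ is chosen so that the factors $Ce^{CT}$ in \eqref{coef} and \eqref{closed} are at most $\e^{-\delta}$; no constant $C$ depends on this choice. In particular,
\begin{equation}\label{corr}
\sum_{j\le2}\|\nabla^j\Fc\|_w+\|\Fc\|_{H^1}+\|\Uc\|_{H^1\cap W^{1,\infty}}+\tn A_2+\tn A_\infty\le\e^{-\delta}.
\end{equation}
Given a field $V$ and a source $S$, consider
\begin{equation}\label{lin}
D_VR=\frac2\e Q(\Fa,R)+\Phi_U\cdot\nabla_p\Fa+S,\qquad U\text{ generated by }R,
\end{equation}
under the assumptions
\begin{equation}\label{VS}
\|V-U_0\|_{W^{1,\infty}}\le\sqrt\e,\qquad\int S\,dp=0,\qquad\cS_r:=\sup_{t\le T}\tn S_r<\infty\quad(r=2,\infty).
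\end{equation}
Let $\mu(t)=(1+t)^{-\beta_0}+\sqrt\e$ and $a=|\nabla_{t,x}\theta|$. Then
\[
\|V\|_{W^{1,\infty}}+\|\theta-\bar\theta\|_\infty+\|a\|_\infty\lesssim\mu,\qquad\|a\|\lesssim1,\qquad\int_0^T\mu\,dt\lesssim1 .
\]
The vector field $(\hp,-\Phi_V)$ is bounded, Lipschitz and divergence free. Its flow $Z(s;t,z)=(X,P)(s;t,z)$, with $Z(t;t,z)=z=(x,p)$, is therefore bi-Lipschitz and preserves Lebesgue measure. Bounded weak solutions of transport equations for $D_V$ are obtained by integrating along $Z$. This justifies the calculations below for $R$ and its first derivatives.

Let $\cL=-2Q(\M,\cdot)=\nu-K_\M$, where $\nu=\nu[\M]\ge\nu_0>0$ and $K_\M$ is the integral operator of Appendix 2. The equation in \eqref{lin} reads
\begin{equation}\label{lin2}
D_VR+\frac1\e\cL R=\Phi_U\cdot\nabla_p\M+2Q(\Fc,R)+\e\Phi_U\cdot\nabla_p\Fc+S .
\end{equation}
For any first derivative $\partial$ in $x$ or $p$,
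\begin{equation}\label{comm}
D_V\partial R=\partial D_VR-(\partial\hp)\cdot\nabla_xR+(\partial\Phi_V)\cdot\nabla_pR .
\end{equation}
Lemma \ref{bilinear}, together with \eqref{weights} and \eqref{corr}, gives for $r=2,\infty$
\begin{equation}\label{Qbounds}
\tn{Q(\Fc,R)}_r\lesssim\e^{-\delta}\tn R_r,\qquad\tn{Q(R,R)}_r\lesssim\|R\|_w\tn R_r .
\end{equation}

Large momenta are negligible, because \eqref{weights} and $\|a\|\lesssim1$ imply
\begin{equation}\label{tail}
\big\|a\,p^0\mathbf 1_{\{p^0>\e^{-1/2}\}}G\big\|_\M\lesssim\e^{10}\|G\|_w .
\end{equation}
Since $|\nabla\ln\M|\lesssim1+ap^0$ and $|\nabla_p\ln w|\lesssim1$, it follows that
\begin{equation}\label{equiv}
\begin{gathered}
\cN\approx\tn R_2+\tn U_2+\e^{\frac74}\tn R_\infty+\e^{\frac{11}4}\tn U_\infty,\\
\tn{R(0)}_2+\tn{U(0)}_2+\e^{\frac32}\tn{R(0)}_\infty\lesssim\cD .
\end{gathered}
\end{equation}
In Sections \ref{l2}--\ref{w1eb}, $(R,U)$ is a solution of \eqref{lin} with $\cN$ bounded, and
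\[
\cE(t)=\sup_{s\le t}\big(\tn R_2+\tn U_2\big),\qquad\cH(t)=\sup_{s\le t}\tn R_\infty,\qquad\cU(t)=\sup_{s\le t}\tn U_\infty .
\]

\subsection{Energy estimate}
\begin{proposition}\label{energy}
It holds that $\cE(T)\lesssim\cD+(1+T)\big(\cS_2+\e^9\cH(T)\big)$.
\end{proposition}
\begin{proof}
Put $\sigma=\cS_2+\e^9\cH(T)$, and let $G$ be $R$ or $\sqrt\e\,\partial R$. Then $\e^{10}\|G\|_w\lesssim\sigma$, and
\[
\frac{d}{dt}\|G\|_\M^2=2\langle D_VG,G\rangle_\M-\langle G\,D_V\ln\M,G\rangle_\M,\qquad|D_V\ln\M|\lesssim\mu+ap^0 .
\]
For $p^0>\e^{-1/2}$ we use \eqref{tail}. For $p^0\le\e^{-1/2}$ we write $G=\mathbf PG+G^\perp$ and use $\|p^0\mathbf PG\|_\M\lesssim\|G\|_\M$. This gives
\begin{equation}\label{wterm}
|\langle G\,D_V\ln\M,G\rangle_\M|\lesssim\mu\|G\|_\M^2+\e^{-\frac12}\|G^\perp\|_\M^2+\sigma\|G\|_\M .
\end{equation}

\emph{Step 1: $R$ and $\nabla_xR$.} Let $(G,W)$ be $(R,U)$ or $\sqrt\e\,\partial_{x_i}(R,U)$, so that $W=[E_W,B_W]$ is generated by $G$. By \eqref{lin2} and \eqref{comm},
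\[
D_VG+\frac1\e\cL G=\Phi_W\cdot\nabla_p\M+\e^{-\frac12}Y_1+Y_2 .
\]
In the first case $Y_1=2\sqrt\e\,Q(\Fc,R)$ and $Y_2=\e\Phi_U\cdot\nabla_p\Fc+S$. In the second case
\begin{align*}
Y_1&=2Q(\partial_{x_i}\M,R)+2\e\,\partial_{x_i}Q(\Fc,R),\\
Y_2&=\sqrt\e\big\{\Phi_{\partial_{x_i}V}\cdot\nabla_pR+\Phi_U\cdot\nabla_p\partial_{x_i}\M+\partial_{x_i}(\e\Phi_U\cdot\nabla_p\Fc+S)\big\}.
\end{align*}
In both cases $\mathbf PY_1=0$ by \eqref{cons}. Lemma \ref{bilinear}, \eqref{corr} and \eqref{Qbounds} give
\[
\|Y_1\|_\M^2\lesssim(\mu^2+\e^{1-2\delta})\cE^2\lesssim\mu\cE^2,\qquad\|Y_2\|_\M\lesssim\mu\cE+\sigma .
\]
Since $\nabla_p\ln\M=-\hp/\bar T+O(\mu)$, the energy identity of the Maxwell system yields
\begin{align*}
\langle\Phi_W\cdot\nabla_p\M,G\rangle_\M&=-\frac1{\bar T}\iint E_W\cdot\hp\,G\,dp\,dx+O(\mu\cE^2)\\
&=-\frac1{2\bar T}\frac d{dt}\|W\|^2+O(\mu\cE^2).
\end{align*}
By Lemma \ref{linop}(ii), $\e^{-1}\langle\cL G,G\rangle_\M\ge c\,\e^{-1}\|G^\perp\|^2_\M$. This absorbs the middle term of \eqref{wterm}. It also absorbs $\e^{-1/2}\langle Y_1,G^\perp\rangle_\M$, at the cost of $C\|Y_1\|_\M^2$. Hence
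\begin{equation}\label{step1}
\frac d{dt}\Big(\|G\|_\M^2+\frac1{\bar T}\|W\|^2\Big)\lesssim\mu\cE^2+\sigma\cE .
\end{equation}

\emph{Step 2: $\nabla_pR$.} Let $G=\sqrt\e\,\nabla_pR$. We have $\nabla_p\cL R=\nu\nabla_pR+R\nabla_p\nu-\nabla_pK_\M R$. So \eqref{lin2}, \eqref{comm} and Lemma \ref{linop}(i), (iii) give
\[
\Big\|D_VG+\frac\nu\e G\Big\|_\M\le\frac{\nu_0}{4\e}\|G\|_\M+C\big(\e^{-\frac12}\cE+\sigma\big).
\]
Together with \eqref{wterm}, this implies
\[
\frac d{dt}\|G\|_\M^2+\frac{\nu_0}\e\|G\|_\M^2\lesssim\big(\e^{-\frac12}\cE+\sigma\big)\|G\|_\M .
\]
Therefore $\|G(t)\|_\M\lesssim\cD+\sqrt\e\,\cE(t)+\e\sigma$.

Adding this to the integral of \eqref{step1}, we find
\[
\cE(t)^2\lesssim\cD^2+\int_0^t\mu\cE^2\,ds+(1+T)\sigma\cE(t)+\e\cE(t)^2+\e^2\sigma^2 .
\]
Young's and Gr\"onwall's inequalities finish the proof.
\end{proof}

\section{Characteristics and $W^{1,\infty}$ estimates}\label{cl}

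We now pass from $L^2$ to $L^\infty$. With the constant $c$ of Lemma \ref{kernel}, define
\begin{gather}
\kappa(p,q)=\frac{e^{-c|p-q|}}{p^0|p-q|},\qquad\cK\phi(p)=\int\kappa(p,q)\phi(q)\,dq,\label{kappa}\\
\cT\phi(t,z)=\frac1\e\int_0^te^{-\nu_0(t-s)/\e}(\cK\phi)(s,Z(s;t,z))\,ds.\nonumber
\end{gather}

\subsection{Iteration along characteristics}
\begin{lemma}\label{duhamel}
Given $C_0$, there is $N$ such that the following holds for small $\e$. If $t_1\le T$, $A_0$ is a constant, and $\phi\ge0$ is bounded and satisfies $\phi\le A_0+C_0\cT\phi$ on $[0,t_1]\times\R^6$, then
\[
\|\phi\|_\infty\lesssim A_0+\e^{-\frac32}\sup_{s\le t_1}\|\phi(s)\|_{L^2(\{|p|\le N\})} .
\]
\end{lemma}
\begin{proof}
Obtain $\cT_N$ from $\cT$ by keeping only the times with $\e/N\le t-s\le N\e$ and replacing $\kappa$ by $\min(\kappa,N)\mathbf 1_{\{|q|\le N\}}$. Uniformly in $p$,
\[
\int(\kappa+\kappa^2)\,dq\lesssim1,\qquad\int_{|q|>N}\kappa\,dq\lesssim\frac1N,
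\]
the latter because $q^0\le p^0(1+|p-q|)$. As operators on $L^\infty$, therefore, $\|\cT\|\lesssim1$ and $\|\cT-\cT_N\|\lesssim1/N$. Using the hypothesis twice, we get
\[
\phi\lesssim A_0+N^{-1}\|\phi\|_\infty+\cT_N^2\phi .
\]
Fix $N$ so large that the middle term can be absorbed. The last term is at most a constant times the supremum of
\begin{equation}\label{double}
\iint_{|q|,|q'|\le N}\phi\big(s',X(s';s,y,q),q'\big)\,dq\,dq'
\end{equation}
over $y\in\R^3$ and $\e/N\le s-s'\le N\e$.

Consider two characteristics starting at time $s$ from $(y,q_1)$ and $(y,q_2)$, where $|q_1|,|q_2|\le N$. On $[s',s]$ they stay within $C|q_1-q_2|$ of each other. The acceleration $\ddot X$ is a Lipschitz function of $(X,P)$. Taylor's formula gives, for small $\e$,
\[
|X_1(s')-X_2(s')|\ge(s-s')|\hat q_1-\hat q_2|-C(s-s')^2|q_1-q_2|\ge c_N\e|q_1-q_2| .
\]
Thus $q\mapsto X(s';s,y,q)$ is injective on $\{|q|\le N\}$, and its inverse increases volume by a factor of at most $(c_N\e)^{-3}$. By the Cauchy-Schwarz inequality, \eqref{double} is at most $C_N\e^{-3/2}\|\phi(s')\|_{L^2(\{|p|\le N\})}$.
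\end{proof}

\subsection{$W^{1,\infty}$ estimate of $R$}
\begin{proposition}\label{linfty}
For $t\le T$, $\cH(t)\lesssim\e^{-\frac32}\big(\cD+\cE(T)\big)+\e\cS_\infty+\e\,\cU(t)$.
\end{proposition}
\begin{proof}
Let $\phi=(|R|+\e^{5/4}|\nabla R|)/w$, and let $G$ be $R$ or $\e^{5/4}\partial R$. We have $\partial_{x_i}K_\M R=K_\M\partial_{x_i}R+K_{\partial_{x_i}\M}R$. Hence Lemma \ref{kernel} with $m=w$ gives
\[
|K_\M R|+\e^{\frac54}|\nabla K_\M R|\lesssim w\,\cK\phi .
\]
The functions $\nabla\nu$ and $D_V\ln w$ are bounded. So \eqref{lin2}--\eqref{Qbounds} yield
\[
\Big|\Big(D_V+\frac\nu\e\Big)\frac Gw\Big|\lesssim\frac1\e\cK\phi+\e^{-\delta}\cH+\cU+\cS_\infty .
\]
Integrate along the characteristics and sum over $G$. On $[0,t]$ we obtain
\[
\phi\lesssim\e^{-\frac32}\cD+\e^{1-\delta}\cH(t)+\e\,\cU(t)+\e\cS_\infty+\cT\phi .
\]
Apply Lemma \ref{duhamel}, note that $\|\phi(s)\|_{L^2(\{|p|\le N\})}\lesssim\cE(T)$, and absorb $\e^{1-\delta}\cH(t)$.
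\end{proof}

\section{$W^{1,\infty}$ estimates for the electromagnetic field}\label{w1eb}

This section closes the $L^\infty$ estimates.

\begin{proposition}\label{field}
It holds that
\begin{equation}\label{closed}
\cH(T)+\e\,\cU(T)\le Ce^{CT}\Big\{\e^{-\frac32}\big(\cD+\cE(T)\big)+\e\cS_\infty+\e\sup_{t\le T}\tn{U^\circ}_\infty\Big\}.
\end{equation}
\end{proposition}

The proof rests on the following lemma.

\begin{lemma}\label{cone}
Let $U$ be generated by $R$, and let
\[
(\partial_t+\hp\cdot\nabla_x)R=\Sigma_0+\nabla_p\cdot\Sigma_1,
\]
where $\tn R_\infty$, $\tn{\Sigma_0}_\infty$ and $\tn{\Sigma_1}_\infty$ are bounded in time. Then
\[
\tn{(U-U^\circ)(t)}_\infty\lesssim t\tn{R(0)}_\infty+\int_0^t\Big\{\tn R_\infty+(t-s)\big(\tn{\Sigma_0}_\infty+\tn{\Sigma_1}_\infty\big)\Big\}ds .
\]
\end{lemma}
\begin{proof}
The equations commute with translations in $x$, so we may mollify in $x$. For the same reason it suffices to prove the inequality with $\|U-U^\circ\|_\infty$ on the left and the norms $\|\cdot\|_w$ on the right, and then to apply it to $x$-derivatives.

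The Maxwell system implies
\[
(\partial_t^2-\Delta_x)[E,B]=\int\big[\nabla_xR+\hp\,\partial_tR,\ \hp\times\nabla_xR\big]\,dp .
\]
The Cauchy data of $U-U^\circ$ are $0$ and $[\int\hp R(0)\,dp,0]$, and they contribute $O(t\|R(0)\|_w)$. Fix $(t,x)$, and write $G^*(y,p)=G(t-|y|,x+y,p)$ and $\xi=y/|y|$. By Kirchhoff's formula, the rest of $U-U^\circ$ is a sum of terms
\[
\iint_{|y|\le t}\chi(p)\,(\partial_{t,x}R)^*\,\frac{dy\,dp}{4\pi|y|},\qquad\chi\in\{\pm1,\pm\hp_i\}.
\]
The chain rule and the equation for $R$ give
\[
(\nabla_xR)^*=\nabla_yR^*+\xi(\partial_tR)^*,\qquad(\partial_tR)^*=\frac{\Sigma_0^*+\nabla_p\cdot\Sigma_1^*-\hp\cdot\nabla_yR^*}{1+\hp\cdot\xi}.
\]
Here $1+\hp\cdot\xi\ge\frac12(p^0)^{-2}$. Insert these identities and integrate by parts in $y$ and $p$. There is no boundary term at $y=0$, and the one at $|y|=t$ is $O(t\|R(0)\|_w)$. What remains is bounded by
\[
C\iint_{|y|\le t}(p^0)^4\Big(\frac{|R^*|}{|y|^2}+\frac{|\Sigma_0^*|+|\Sigma_1^*|}{|y|}\Big)dy\,dp .
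\]
Since $(p^0)^4w$ is integrable, polar coordinates with $s=t-|y|$ give the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{field}]
Since $\nabla_p\cdot\Phi_V=\nabla_p\cdot\Phi_U=0$, equation \eqref{lin} has the form required in Lemma \ref{cone}, with
\begin{equation}\label{sigmas}
\Sigma_0=\frac2\e Q(\Fa,R)+S,\qquad\Sigma_1=\Phi_VR+\Phi_U\Fa .
\end{equation}
By Lemma \ref{bilinear}, $\tn{\Sigma_0}_\infty+\tn{\Sigma_1}_\infty\lesssim\e^{-1}\cH+\cU+\cS_\infty$. Let $A_1$ be the expression in braces in \eqref{closed}. Proposition \ref{linfty} gives $\cH\lesssim A_1+\e\,\cU$, so Lemma \ref{cone} gives
\[
\e\,\cU(t)\lesssim(1+T)^2A_1+\int_0^t(1+t-s)\,\e\,\cU(s)\,ds .
\]
Multiply by $e^{-\gamma t}$ and take the supremum over $t\le T$. Since $\int_0^\infty(1+\tau)e^{-\gamma\tau}d\tau$ is small when $\gamma$ is a large constant, the integral is absorbed. This proves \eqref{closed}.
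\end{proof}

\section{Proof of the main result}\label{mr}

We first solve the linear problem, then the nonlinear one, and finally prove Proposition \ref{sharp}.

\begin{proposition}\label{linear}
Assume \eqref{VS} and $\cD+\cW<\infty$. Then \eqref{lin} has a solution on $[0,T]$ with
\begin{equation}\label{linest}
\sup_{t\le T}\cN(t)\le C_1\Big\{\cD+\cW+(1+T)\big(\cS_2+\e^{\frac74}\cS_\infty\big)\Big\}.
\end{equation}
\end{proposition}
\begin{proof}
We begin by noting that
\begin{equation}\label{global}
\|G\|_\M+\|G\|_w\approx\|G\|_{\Mb}+\|G\|_w .
\end{equation}
Indeed, $\M\approx\Mb$ where $|\theta-\bar\theta|p^0\le1$. Elsewhere \eqref{weights} bounds both $|G|/\sqrt\M$ and $|G|/\sqrt{\Mb}$ by $C|\theta-\bar\theta|p^0e^{-c_0p^0}\|G\|_w$, and $\theta-\bar\theta$ is bounded in $L^2_x$.

So, for fixed $\e$, we may work with the time-independent norm
\[
\|G\|_Y=\sum_{j\le1}\big(\|\nabla^jG\|_{\Mb}+\|\nabla^jG\|_w\big).
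\]
Composition with $Z(s;t,\cdot)$ is bounded on $Y$, because this map is bi-Lipschitz, preserves measure, and moves points a bounded distance. Solve $D_VR^0=S$ with data $R(0)$. Then solve, with zero data,
\[
D_VR^{j+1}=\frac2\e Q(\Fa,R^j)+\Phi_{U^j}\cdot\nabla_p\Fa .
\]
Here $U^j$ is generated by $R^j$, with data $U(0)$ if $j=0$ and zero data otherwise. Each source has zero integral in $p$, so the divergence constraints are preserved. Put $y_j(t)=\sup_{s\le t}(\|R^j\|_Y+\|U^j\|_{H^1\cap W^{1,\infty}})$. The characteristics, Lemmas \ref{bilinear} and \ref{cone}, and the Maxwell energy identity give $y_0(T)<\infty$ and $y_{j+1}(t)\le C_\e\int_0^ty_j$. Hence $\sum_j(R^j,U^j)$ converges to a solution with $\cN$ bounded.

Now multiply \eqref{closed} by $\e^{7/4}$, and use $Ce^{CT}\le\e^{-\delta}$ and \eqref{kirch} with $j=0$. We get
\[
\e^{\frac74}\cH(T)+\e^{\frac{11}4}\cU(T)\lesssim\cD+\cW+\cE(T)+\e^{\frac74}\cS_\infty .
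\]
Insert Proposition \ref{energy} and absorb $(1+T)\e^9\cH(T)$. By \eqref{equiv}, this proves \eqref{linest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{result}]
Let $\mathcal B$ be the set of pairs $(\tilde R,\tilde U)$, continuous in time for the norm $\|\tilde R\|_{\Mb}+\|\tilde U\|$, whose quantity $\cN$ is at most $2C_1(\cD+\cW)$ on $[0,T]$. By weak lower semicontinuity, $\mathcal B$ is complete for the uniform convergence in that norm. Given $(\tilde R,\tilde U)\in\mathcal B$, let $(R,U)$ be the solution from Proposition \ref{linear} with
\[
V=\Ua+\e^k\tilde U,\qquad S=\e^{k-1}\big(Q(\tilde R,\tilde R)+A\big).
\]
We have $\int S\,dp=0$ by \eqref{cons} and Proposition \ref{fn}. Since $k\ge5$ and $\cD+\cW\le\e^{-1/4}$, the bounds \eqref{corr}, \eqref{Qbounds} and \eqref{equiv} give
\[
\|V-U_0\|_{W^{1,\infty}}\lesssim\e^{1-\delta}+\e^{k-4-\frac14}\lesssim\e^{\frac34},\qquad\cS_2+\e^{\frac74}\cS_\infty\lesssim\e^{k-1-\frac74-\frac12}\le\e^{\frac74}.
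\]
For small $\e$, then, \eqref{VS} holds and \eqref{linest} shows that $(R,U)\in\mathcal B$.

Take two elements of $\mathcal B$, and mark differences by the subscript $12$. Then
\begin{align*}
D_{V_1}R_{12}={}&\frac2\e Q(\Fa,R_{12})+\Phi_{U_{12}}\cdot\nabla_p\Fa\\
&+\e^{k-1}Q(\tilde R_1+\tilde R_2,\tilde R_{12})+\e^k\Phi_{\tilde U_{12}}\cdot\nabla_pR_2 .
\end{align*}
Let $d=\|R_{12}\|_{\Mb}+\|U_{12}\|$, and define $\tilde d$ likewise. The quantities $D_{V_1}\ln\Mb$, $\|\tilde R_i\|_w$ and $\|\nabla_pR_2\|_w$ are bounded. So Lemma \ref{bilinear} and the $L^2$ energy identities give
\[
d(t)\le C_\e\int_0^t(d+\tilde d)\,ds .
\]
The map is therefore a contraction for the distance $\sup_te^{-4C_\e t}d(t)$. Its fixed point solves \eqref{remain} and satisfies \eqref{theo}. The same inequality, with $\tilde d=d$, gives uniqueness among all solutions with $\cN$ bounded. The $H^1$ convergence follows from \eqref{expan}, \eqref{corr} and \eqref{theo}.
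\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Apply Lemma \ref{cone} with \eqref{sigmas}, where now $V=\Ua+\e^kU$ and $S=\e^{k-1}(Q(R,R)+A)$. By \eqref{Qbounds} and \eqref{equiv},
\[
\tn R_\infty+\tn{\Sigma_0}_\infty+\tn{\Sigma_1}_\infty\lesssim\e^{-\frac{11}4}(1+\cN)^2 .
\]
This bounds $\e^4\|\nabla_x(U-U^\circ)\|_\infty$ by the right side of \eqref{nec}, and \eqref{nec} follows.

Let $g\in W^{3,\infty}(\R)$ be supported in $[1,2]$ and smooth except for a jump of $g'''$ at $3/2$. Let $e_3=(0,0,1)$, and set
\[
\varphi=\frac{g(t+|x|)-g(t-|x|)}{|x|},\qquad U^\circ=\big[-\partial_t\nabla_x\times(\varphi e_3),\ \nabla_x\times\nabla_x\times(\varphi e_3)\big].
\]
This field solves the vacuum Maxwell system, and $U^\circ(0)$ is Lipschitz with compact support. Take $R(0)=0$ and $U(0)=U^\circ(0)$, so that $\cD\lesssim1$. For $t\ne3/2$, the function $\varphi$ is smooth near $x=0$, with $\varphi=2g'(t)+\frac13g'''(t)|x|^2+O(|x|^4)$. Hence $B^\circ(t,0)=-\frac43g'''(t)e_3$, which jumps at $t=3/2$. If $\nabla_xU^\circ$ were bounded for $t\le2$, the Maxwell system would make $U^\circ$ Lipschitz in $(t,x)$. So $\nabla_xU^\circ$ is unbounded, and \eqref{nec} excludes a solution with $\cN$ bounded on $[0,2]$.

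Finally, mollify these data and multiply them by a constant in $(0,1]$, so as to arrange that $\sup_{t\le2}\|\nabla_xU^\circ\|_\infty=\e^{-4-1/16}$. Then $\cD\lesssim1$ and $\cW\le\e^{-3/16}$ for $T=2$. Theorem \ref{result} provides a solution, and \eqref{nec} gives $\sup_{t\le2}\cN\gtrsim\e^{-1/32}$.
\end{proof}

\section{Appendix}

It remains to differentiate the collision operator, to study its linearization, and to construct the coefficients. In the first two parts, functions depend on $p$ only.

\subsection{Appendix 1: Momentum derivatives of the collision operator}
Evaluating the integral over $p'$ and $q'$ in the center of momentum frame gives
\begin{equation}\label{moller}
\nu[G]=2\pi\int v(p,q)G(q)\,dq,\qquad v=\frac{\sqrt{\mathfrak s(\mathfrak s-4)}}{p^0q^0}\le4,
\end{equation}
since $\mathfrak s\le4p^0q^0$. Let $m$ be any of the weights $w$, $e^{-bp^0}$, $\sqrt{M_\theta}$ with $\theta\in\Theta$, and write $|G|_{m,r}=\|G/m\|_{L^r(\R^3)}$. Conservation of $\psi$ and the bound $p^0\le2p'^0q'^0$ give, in every collision,
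\begin{equation}\label{submult}
m(p')m(q')\lesssim m(p)e^{-cq^0}.
\end{equation}

\begin{lemma}\label{bilinear}
For every multi-index $\alpha$ there are coefficients $c_{\alpha'\alpha''}$ and $c_{\alpha'}$, independent of $F$ and $G$ and bounded by $C_\alpha(q^0)^{|\alpha|}$, such that
\begin{equation}\label{leib}
\begin{aligned}
\partial^\alpha Q^+(F,G)&=\sum_{|\alpha'|+|\alpha''|\le|\alpha|}\int c_{\alpha'\alpha''}\,\partial^{\alpha'}F(p')\,\partial^{\alpha''}G(q')\,d\Omega_p,\\
\partial^\alpha\nu[G]&=\sum_{|\alpha'|\le|\alpha|}\int c_{\alpha'}\,\partial^{\alpha'}G(q)\,d\Omega_p .
\end{aligned}
\end{equation}
Moreover, for $r=2$ and $r=\infty$,
\[
|\partial^\alpha Q(F,G)|_{m,r}\lesssim\sum_{|\alpha'|+|\alpha''|\le|\alpha|}|\partial^{\alpha'}F|_{m,r}|\partial^{\alpha''}G|_{m,r}.
\]
\end{lemma}
\begin{proof}
Suppose first that $F,G\in C_c^\infty$. The measure $p^0d\Omega_p$ is Lorentz invariant, so the maps $p^0Q^+$ and $p^0\nu$ commute with the Lorentz group. The boosts are generated by $\Lambda_i=p^0\partial_{p_i}$. Differentiating along them gives
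\begin{equation}\label{boost}
\begin{aligned}
(\Lambda_i+\hp_i)Q^+(F,G)&=Q^+(\Lambda_iF,G)+Q^+(F,\Lambda_iG),\\
(\Lambda_i+\hp_i)\nu[G]&=\nu[\Lambda_iG].
\end{aligned}
\end{equation}
We have $\Lambda_i\hp_j=\delta_{ij}-\hp_i\hp_j$. By induction, $(p^0)^{|\alpha|}\partial^\alpha$ is a combination of products of at most $|\alpha|$ boosts, with coefficients that are polynomials in $\hp$. Conversely, a product of $j$ boosts is a differential operator of order $j$ with coefficients $O((p^0)^j)$. Iterating \eqref{boost} therefore gives \eqref{leib}, because $p'^0$, $q'^0$ and $q^0$ are all at most $2p^0q^0$.

The loss terms are bounded at once by \eqref{leib} and \eqref{moller}. By \eqref{submult}, each gain term divided by $m(p)$ is at most
\[
C\int e^{-cq^0}F_1(p')G_1(q')\,d\Omega_p,\qquad F_1=|\partial^{\alpha'}F|/m,\quad G_1=|\partial^{\alpha''}G|/m .
\]
For $r=\infty$ we use \eqref{moller}. For $r=2$, the Cauchy-Schwarz inequality and the exchange $(p,q)\leftrightarrow(p',q')$ bound the square of the $L^2$ norm by $C\iint vF_1(p)^2G_1(q)^2\,dp\,dq$, and we use \eqref{moller} again.

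By density, \eqref{leib} extends to the weighted $L^2$ Sobolev spaces. The weighted $L^\infty$ spaces embed in such spaces with a slower exponential weight, so it holds for them too.
\end{proof}

\subsection{Appendix 2: Estimates of the linearized operator}
Define
\[
K_GR=2Q^+(R,G)-G\nu[R],
\]
so that $2Q(G,R)=K_GR-\nu[G]R$.

\begin{lemma}\label{kernel}
Let $G$ be $M_\theta$ or one of its $\theta$-derivatives, with $\theta\in\Theta$. Then
\[
m^{-1}\partial^\alpha K_GR=\sum_{|\alpha'|\le|\alpha|}K_{\alpha\alpha'}\big(m^{-1}\partial^{\alpha'}R\big),
\]
where the $K_{\alpha\alpha'}$ are integral operators whose kernels are bounded by $C_\alpha\kappa$, for $\kappa$ as in \eqref{kappa} with some $c>0$. They are compact on $L^2(\R^3)$. For $m=\sqrt{M_\theta}$ and $G=M_\theta$ they are continuous in $\theta$ in the operator norm.
\end{lemma}
\begin{proof}
By \eqref{weights}, every derivative of $G$ is $O(e^{-cp^0}m)$. By \eqref{leib} and \eqref{moller}, the loss term therefore has kernels $O(e^{-c(p^0+p'^0)})$, and these are $O(\kappa(p,p'))$ after decreasing $c$.

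In the gain term, \eqref{submult} gives
\[
(q^0)^{|\alpha|}\frac{m(p')}{m(p)}|\partial^{\alpha''}G(q')|\lesssim e^{-c(q^0+q'^0)}.
\]
Use $\mathfrak s\le4p'^0q'^0$ and integrate out $q=q'+p'-p$. The kernel at $(p,p')$ is then at most
\[
\frac C{p^0}\int e^{-c(q^0+q'^0)}\,\delta^{(1)}(\Psi(q'))\,dq',\qquad\Psi(q')=q^0-q'^0+p^0-p'^0 .
\]
Let $\zeta=(p'-p)/|p'-p|$. The Hessian of $p\mapsto p^0$ is at least $(p^0)^{-3}$, so
\[
\zeta\cdot\nabla_{q'}\Psi=\zeta\cdot(\hat q-\hat q')\ge\frac{|p-p'|}{(q^0+q'^0)^3}.
\]
Hence $\Psi$ has at most one zero on each line $y+\R\zeta$ with $y\perp\zeta$. On that line $q^0+q'^0\ge\max(|y|,|p-p'|)$. Integrating first along the line and then in $y$ gives the bound $C\kappa(p,p')$, with a smaller $c$.

The part of $K_{\alpha\alpha'}$ with $|p|\le N$ is Hilbert-Schmidt, and the rest has norm $O(1/N)$ by Young's inequality. This proves compactness. Finally, a $\theta$-derivative only inserts polynomial factors in $q,q'$ in the gain term and in $p,p'$ in the loss term. The exponentials absorb them, which proves continuity.
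\end{proof}

Let $X^N$ be the Hilbert space of functions $G$ with $e^{bp^0}\partial^\alpha G\in L^2$ for $|\alpha|\le N$. Let $X^N_\perp$ be the subspace where $\int\psi G\,dp=0$. Put $\nu=\nu[M_\theta]$, $\cL_\theta=\nu-K_{M_\theta}$ and $|G|_\theta=|G|_{\sqrt{M_\theta},2}$, and denote the inner product of this norm by $(\cdot,\cdot)_\theta$.

\begin{lemma}\label{linop}
The following hold uniformly for $\theta\in\Theta$.
\begin{enumerate}
\item[(i)] $\nu\ge\nu_0>0$, and each derivative of $\nu$ in $(p,\theta)$ is bounded.
\item[(ii)] $(\cL_\theta G,G)_\theta\ge c|G^\perp|_\theta^2$.
\item[(iii)] For every $\eta>0$, $|\nabla_pK_{M_\theta}G|_\theta\le\eta|\nabla_pG|_\theta+C_\eta|G|_\theta$.
\item[(iv)] $\cL_\theta$ is an isomorphism of $X^N_\perp$, and its inverse is smooth in $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $v\ge(\mathfrak s-4)/(p^0q^0)\ge1$ when $p\cdot q\le0$ and $q^0\ge2$. This gives the lower bound. The upper bounds follow from \eqref{leib}.

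(ii) The symmetries of $dp\,d\Omega_p$ show that $\cL_\theta$ is self-adjoint and that, with $\chi=G/M_\theta$,
\[
(\cL_\theta G,G)_\theta=\frac14\iint M_\theta(p)M_\theta(q)\big[\chi(p')+\chi(q')-\chi(p)-\chi(q)\big]^2d\Omega_p\,dp .
\]
We use the classical fact that a smooth $\chi$ for which the bracket vanishes in every collision is a linear combination of $1,p,p^0$; see \cite{CK}. Mollifying over the Lorentz group extends it to locally integrable $\chi$. So the null space of $\cL_\theta$ is spanned by $\psi M_\theta$. By (i) and Lemma \ref{kernel}, $\cL_\theta+\mathbf P$ is nonnegative, injective and Fredholm, hence coercive. After conjugation by $\sqrt{M_\theta}$ it is norm continuous in $\theta$, so the constant is uniform on $\Theta$.

(iii) A compact operator $K$ on $L^2$ is a norm limit of finite rank operators with kernels in $C_c^\infty$. Hence $\|Kg\|\le\eta\|g\|+C_\eta\|g\|_{H^{-1}}$, uniformly over any norm compact family of such operators. Apply this to the $K_{\alpha\alpha'}$ with $|\alpha|=|\alpha'|=1$, and note that $\|M_\theta^{-1/2}\nabla_pG\|_{H^{-1}}\lesssim|G|_\theta$.

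(iv) On $X^N$, multiplication by $\nu$ is invertible by (i), and $K_{M_\theta}$ is compact by Lemma \ref{kernel}. So $\cL_\theta$ is Fredholm of index zero. Since $X^N\subset L^2(dp/M_\theta)$, its null space is spanned by $\psi M_\theta$, and this span is a complement of $X^N_\perp$. Its range lies in $X^N_\perp$ and has codimension five, so it equals $X^N_\perp$. Finally, $\theta\mapsto M_\theta\in X^N$ is smooth and $Q$ is bounded on $X^N\times X^N$. Thus $\cL_\theta$ and its inverse are smooth in $\theta$.
\end{proof}

\subsection{Appendix 3: Construction of the coefficients}
We look for
\[
F_n=(\theta_n\cdot\psi)\M+G_n,\qquad\int\psi G_n\,dp=0 .
\]

\begin{proposition}\label{fn}
For $1\le n\le2k-1$, prescribe $\theta_n(0),U_n(0)\in H^{N_0}$ satisfying the divergence constraints. Then \eqref{hier} has a global solution with these data. Moreover $\int A\,dp=0$, and for $0<\e\le1$,
\begin{equation}\label{coef}
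\sum_{j\le2}\|\nabla^j\Fc\|_w+\|\Fc\|_{H^1}+\|\Uc\|_{H^1\cap W^{1,\infty}}+\tn A_2+\tn A_\infty\le Ce^{Ct}.
\end{equation}
\end{proposition}
\begin{proof}
Say that $G(t,x,p)$ has \emph{order} $N$ if
\[
\|\partial_{t,x}^\gamma G(t)\|_{L^2_x(X^N)}\le Ce^{Ct}\qquad\text{for }|\gamma|\le N,
\]
and use the same term, with the norm of $L^2_x$, for functions of $(t,x)$. Let $4\le N\le N_0-3$. By Lemma \ref{bilinear} and the Sobolev embedding, order $N$ is preserved by $Q$ and by multiplication by a field of order $N$. The derivatives of $\theta$, $\nabla_{t,x}\theta$ and $U_0$ up to order $N$ are bounded, so it is also preserved by $\cL_\theta^{-1}$.

The pair $(F_0-\Mb,U_0)$ has order $N_0-3$, and $\int\psi H_0\,dp=0$. Suppose that the coefficients up to index $n$ have been constructed, that they have order $N$ (after subtracting $\Mb$ from $F_0$), and that $\int\psi H_n\,dp=0$. The $n$th equation in \eqref{hier} holds if we set
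\[
G_{n+1}=\cL_\theta^{-1}\Big(\sum_{i+j=n+1,\ i,j\ge1}Q(F_i,F_j)-H_n\Big),
\]
and this function has order $N-1$. The condition $\int\psi H_{n+1}\,dp=0$ is a linear system for $\theta_{n+1}$ with principal part
\[
\Big(\int\psi\otimes\psi\,\M\,dp\Big)\partial_t\theta_{n+1}+\sum_{i=1}^3\Big(\int\hp_i\,\psi\otimes\psi\,\M\,dp\Big)\partial_{x_i}\theta_{n+1}.
\]
These matrices are symmetric, and the first is uniformly positive definite. The Maxwell evolution for $U_{n+1}$ is coupled to this system only through terms without derivatives. We obtain a linear symmetric hyperbolic system for $(\theta_{n+1},U_{n+1})$. Its coefficients depend only on $\theta$, $\nabla_{t,x}\theta$ and $U_0$, and its source has order $N-2$. The standard energy estimate \cite[Chapter 4]{BCD} gives a global solution whose $H^{N-2}$ norm is at most $Ce^{Ct}$. The system itself then bounds the time derivatives, so the solution has order $N-2$. The first moment equation is conservation of charge, so the divergence constraints persist.

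After $2k-1$ steps all coefficients have order $N_0-4k-1\ge5$. By \eqref{hier},
\[
A=-H_{2k-1}+\sum_{\substack{i+j\ge2k\\1\le i,j\le2k-1}}\e^{i+j-2k}\big\{Q(F_i,F_j)+\e\,\Phi_{U_i}\cdot\nabla_pF_j\big\}.
\]
Thus $A$ has order $4$ and zero integral in $p$. The Sobolev embeddings in $x$ and in $p$, together with \eqref{weights}, give \eqref{coef}.
\end{proof}

\end{document}
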